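# A short proof of the functional equation in ℓ-adic families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moss proved that the Whittaker zeta integrals of an ℓ-adic family of representations of $\mathrm{GL}_n(F)$ are rational and satisfy a functional equation. We prove this from first principles. We use neither the Bernstein center, nor derivatives, nor admissibility of Jacquet modules, nor the functional equation over $\mathbb C$. The main point is that the Fourier transform on rectangular matrices exchanges the easy and the hard half of the finiteness statement behind the theorem.

## 1. The theorem

Let $F$ be a non-archimedean local field with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p=(\varpi)$, and residue field of order $q$ and characteristic $p$. Let $G=\mathrm{GL}_n(F)$ with $n\ge2$, and let $N$ be its upper unitriangular subgroup. Write $\nu(g)=\operatorname{val}(\det g)$ and $g^\iota={}^tg^{-1}$.

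Let $A$ be a commutative ring in which $p$ is invertible. Assume we are given:

- a character $\psi:F\to A^\times$, trivial on $\mathfrak p^c$, with $\psi(x)-1\in A^\times$ for some $x\in\mathfrak p^{c-1}$;
- an $A$-valued Haar measure on $F$ that is self-dual, meaning $\operatorname{vol}(\mathfrak o)^2=q^c$.

This includes the setting of [M1]. There $c=1$, and $A$ is an algebra over the Witt vectors of an algebraically closed field of characteristic $\ell\ne p$, with $\sqrt q$ adjoined if necessary. As usual,
$$\int_{\mathfrak p^i}\psi(xy)\,dx=\operatorname{vol}(\mathfrak p^i)\,1_{\mathfrak p^{c-i}}(y),\qquad \operatorname{vol}(\mathfrak p^i)\operatorname{vol}(\mathfrak p^{c-i})=1,\tag{1}$$
so Fourier inversion holds. We call $\mathfrak p^i$ and $\mathfrak p^{c-i}$ *dual*. Integrals involving a variable $X$ are taken coefficient by coefficient, and each coefficient is a finite sum.

For a square matrix $x$ put $s(x)=\sum_i x_{i,i+1}$. For $u\in N$ put $\psi(u)=\psi(s(u))$. A *Whittaker function* is a function $W:G\to A$, right invariant under an open subgroup, with $W(ug)=\psi(u)W(g)$ for $u\in N$.

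Let $0\le j\le n-2$. For $z\in F^\times\times F^j$, let $\mathbf m(z)$ be the identity matrix with its first column replaced by $(z_1,\dots,z_{j+1},0,\dots,0)$. Put
$$Z(W,X;j)=\int_{F^\times\times F^j}W(\mathbf m(z))\,(q^nX)^{\operatorname{val}z_1}\,dz .$$
By Lemma 3 below, this is a well-defined element of $A((X))=A[[X]][X^{-1}]$. Since $dz_1/|z_1|$ is a Haar measure on $F^\times$, it is the series of [M1], up to a unit of $A$ independent of $W$ and $j$.

Let $w,w'$ be the signed permutation matrices with nonzero entries
$$w_{i,n+1-i}=(-1)^{i-1},\qquad w'_{11}=(-1)^n,\qquad w'_{i,n+2-i}=(-1)^{n-i}\quad(i\ge2).$$
Put $W^*(g)=W(wg^\iota w')$. This is the function $\widetilde{w'W}$ of [M1]. It is a Whittaker function, because $u\mapsto wu^\iota w^{-1}$ preserves $N$ and $\psi$.

Let $S\subset A[X^{\pm1}]$ be the set of Laurent polynomials whose first and last coefficients are units, and let
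$$R=S^{-1}A[X^{\pm1}]\subset A((X)).$$
The substitution $X\mapsto1/(q^nX)$ is an automorphism of $R$.

A smooth $A[G]$-module $V$ is *admissible* if $V^K$ is finitely generated over $A$ for every compact open subgroup $K$. A subscript denotes coinvariants. For example, $V_{N,\psi}=V/\langle uv-\psi(u)v\rangle$.

> **Theorem.** Let $V$ be admissible, and let $\lambda:V\to A$ induce an isomorphism $V_{N,\psi}\cong A$. Let $\mathcal W$ be the module of functions $W_v(g)=\lambda(gv)$, $v\in V$.
>
> 1. For $W\in\mathcal W$ and $0\le j\le n-2$, the series $Z(W,X;j)$ and $Z(W^*,X;j)$ lie in $R$.
> 2. There is a unique $\gamma\in R$ such that, for all such $W$ and $j$,
> $$\gamma\, Z(W,X;j)=Z\Big(W^*,\frac1{q^nX};\,n-2-j\Big).$$
> Moreover, $\gamma$ is a unit.

Co-Whittaker modules satisfy these hypotheses by definition. So the theorem contains the main theorem of Moss [M1, Theorem 1.2], together with his rationality theorem [M1, Theorem 1.1].

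### Earlier proofs

Over $\mathbb C$, the functional equation is due to Jacquet, Piatetski-Shapiro and Shalika [JPS1, JPS2].

Moss [M1] treats Noetherian $A$ and primitive co-Whittaker $V$. He proves rationality using Bernstein–Zelevinsky derivatives and Helm's theorem that Jacquet functors preserve admissibility. He then reduces the functional equation to characteristic zero, using Helm's integral Bernstein center and universal co-Whittaker module [H1, H2].

The simplest earlier proof I know is that of Matringe and Moss [MM]. It covers finitely generated $V$ over Noetherian rings, and also pairs $\mathrm{GL}_n\times\mathrm{GL}_m$, which we do not treat. It replaces the reduction to characteristic zero by a multiplicity one argument on the Bernstein–Zelevinsky filtration. It still takes rationality [M1, M2] and the admissibility of derivatives as inputs. The recent construction of Girsch and Kurinczuk [GK] concerns a different functional equation, that of the Langlands–Shahidi method.

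Both [M1] and [MM] thus depend on the admissibility of Jacquet modules over rings. The proofs of this that I know use the theory of types [D, H1, H2] or the work of Fargues and Scholze [DHKM]. It is needed to make *both* extreme coefficients of the denominators units. For example, $1/(1-\ell X)$ is a rational power series over the Witt vectors, but it is not in $R$.

### What is new

The new step is Proposition 1. It replaces this deep input by the Cayley–Hamilton theorem and a Fourier transform, and it gives rationality and the functional equation together. One explicit test function then handles every $j$. Beyond elementary facts about smooth modules, we use only long exact sequences and the comparison theorem for projective resolutions. As a by-product, $A$ need not be Noetherian, and $V$ need not be finitely generated, primitive or co-Whittaker.

Several tools are borrowed. The passage from Godement–Jacquet integrals [GJ] to Whittaker integrals follows the strategy of [JPS1, §4]. Our test function is modelled on Howe vectors. The rank filtration and its Fourier symmetry are familiar from the type II theta correspondence [FSX, CLLTZ], and the filtration is used over rings in [MT].

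## 2. Finiteness

From now on, $K$ denotes a compact open pro-$p$ subgroup of the group in question. Since $p\in A^\times$, we can average over $K$. Hence $A[G/K]$ is a projective smooth module, and taking coinvariants under a pro-$p$ group, or an increasing union of such groups, is exact.

Write $\mathcal S(Y)$ for the locally constant, compactly supported functions $Y\to A$. For $Y'$ closed in $Y$, there is an exact sequence
$$0\to\mathcal S(Y\smallsetminus Y')\to\mathcal S(Y)\to\mathcal S(Y')\to0.\tag{2}$$

Let $M_m$ be the space of $m\times n$ matrices over $F$, and let $O_m\subset M_m$ be the open subset of matrices of rank $m$. Thus $O_0=M_0$ is a point and $O_n=G$. The group $G$ acts on functions by $(g\phi)(x)=\phi(xg)$. Put $\langle x,y\rangle=\sum x_{ik}y_{ik}$. The Fourier transform $\hat\phi(y)=\int\phi(x)\psi(\langle x,y\rangle)\,dx$ is a bijection of $\mathcal S(M_m)$, and
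$$\widehat{g\phi}=q^{m\nu(g)}\,g^\iota\hat\phi.\tag{3}$$

Let $G^0=\ker\nu$. The group $G/G^0\cong\mathbb Z$ acts on the $G^0$-coinvariants of any $G$-module. Let $\tau$ be the action of an element with $\nu=1$. Tensor products are over $A$ and carry the diagonal action.

**Proposition 1.** *Let $V$ be admissible. Every element of $(V\otimes\mathcal S(M_n\smallsetminus G))_{G^0}$ is killed by $f(\tau)$ for some $f\in S$.*

*Proof.* Call an endomorphism of an $A$-module *integral* if each element is killed by some monic polynomial in it. This property passes to submodules, quotients, extensions and direct sums.

It suffices to show that $\tau$ and $\tau^{-1}$ are both integral. Indeed, if $f_1,f_2$ are monic and $f_1(\tau)$, $f_2(\tau^{-1})$ kill an element, we can take $f=Xf_1(X)+X^{-1}f_2(X^{-1})$.

Choose a resolution $P_\bullet\to V$ by direct sums of modules $A[G/K]$. For a smooth $G$-module $E$ put
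$$h_*(V,E)=H_*\big((P_\bullet\otimes E)_{G^0}\big),\qquad\text{so that}\quad h_0(V,E)=(V\otimes E)_{G^0}.$$
The module $(A[G/K]\otimes E)_{G^0}=\bigoplus_{g\in G^0\backslash G}E_{gKg^{-1}}$ is exact in $E$. So a short exact sequence of modules $E$ gives a $\tau$-equivariant long exact sequence. Therefore:

> $(*)$ If $\tau$ is integral on $h_*(V,E)$ for two terms of a short exact sequence, it is integral for the third. The same holds for $\tau^{-1}$.

The matrices of rank $r$ in $M_m$ form a $G$-space isomorphic to $\mathrm{Gr}\times O_r$, where $\mathrm{Gr}$ is the Grassmannian of $r$-planes in $F^m$ with trivial action. Indeed, $\mathrm{Gr}$ is profinite, so we can choose continuously an $m\times r$ matrix $B_\Pi$ whose columns span $\Pi\in\mathrm{Gr}$. The isomorphism is $(\Pi,x)\mapsto B_\Pi x$. The $A$-module $\mathcal S(\mathrm{Gr})$ is free, as one sees by successively refining finite partitions. So (2) gives:

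> $(**)$ The module $\mathcal S(\{x\in M_m:\operatorname{rank}x\le k\})$ has a finite filtration whose quotients are direct sums of modules $\mathcal S(O_r)$ with $r\le k$.

**Step 1: $\tau$ is integral on $h_*(V,\mathcal S(O_r))$ for $r<n$.**

Put $d=n-r\ge1$ and $x_0=(0\ \ I_r)\in O_r$. The stabilizer of $x_0$ is $L\ltimes U$, where
$$L=\begin{pmatrix}\mathrm{GL}_d(F)&0\\0&I_r\end{pmatrix},\qquad U=\begin{pmatrix}I_d&*\\0&I_r\end{pmatrix}.$$
Put $L^0=L\cap G^0$ and $a=\operatorname{diag}(\varpi I_d,I_r)$, which is central in $L$.

*(a) The operator $a$ is integral on $V_U$.* This is Jacquet's classical argument. Let $K$ be a principal congruence subgroup. Write $K=(K\cap U)K^-$, where $K^-$ is its block lower triangular subgroup. If $v\in V^K$, then $av$ is fixed by $aK^-a^{-1}\supset K^-$. So the average of $av$ over $K$ equals its average over $K\cap U$, which has the same image in $V_U$ as $av$. Thus $a$ preserves the image of $V^K$ in $V_U$. This image is finitely generated, so the Cayley–Hamilton theorem applies. These images exhaust $V_U$.

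*(b) The operator $a$ is integral on $H_*((P_\bullet)_{L^0U})$.* The module $A[G/K]_U=A[U\backslash G/K]$ is a permutation module for $L^0$ with compact open pro-$p$ stabilizers. Hence $(P_\bullet)_U$ is a projective resolution of the smooth $L^0$-module $V_U$.

By (a), $V_U$ is also a quotient of a direct sum of modules $A[L^0/K]\otimes A[T]/(f)$ with $f$ monic, where $T$ lifts $a$. These modules are projective over $L^0$, and $T$ is integral on them. Repeating this with the kernel gives a second projective resolution, on which $T$ is integral. By the comparison theorem, the $L^0$-coinvariants of the two resolutions have the same homology, and $a$ corresponds to $T$.

*(c) Shapiro's lemma.* Since $\nu(L)=\mathbb Z$, each $x\in O_r$ is $x_0g_x$ for some $g_x\in G^0$. Define a map of complexes
$$\sigma:(P_\bullet\otimes\mathcal S(O_r))_{G^0}\to(P_\bullet)_{L^0U},\qquad \xi\otimes\phi\mapsto\int_{O_r}\phi(x)\,[g_x\xi]\,dx .$$
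We check that it is bijective on a summand $A[G/K]$. By averaging and translating, the source is spanned by the classes of $gK\otimes1_{x_0gKg^{-1}}$. Such a class depends only on the double coset $L^0UgK$. It maps to the corresponding basis vector of $A[L^0U\backslash G/K]$, multiplied by the volume of the orbit $x_0gKg^{-1}$. That volume is a unit: averaging a function of integral $1$ supported on the orbit gives a constant function on the orbit with integral $1$. So $\sigma$ is an isomorphism.

On the source, $a$ acts as $\tau^d$. The substitution $y=xa$, with $g_y=a^{-1}g_xa$, gives $\sigma\tau^d=q^{rd}a\sigma$. By (b), $\tau^d$ is integral on homology, and hence so is $\tau$.

**Step 2: $\tau^{-1}$ is integral on $h_*(V,\mathcal S(M_m))$ for $m<n$.**

Let $V^\iota$ be $V$ with $g$ acting as $g^\iota$. It is admissible and is resolved by $P_\bullet^\iota$. By Step 1 for $V^\iota$, together with $(*)$ and $(**)$, $\tau$ is integral on $h_*(V^\iota,\mathcal S(M_m))$. By (3), the map $\xi\otimes\phi\mapsto\xi\otimes\hat\phi$ induces an isomorphism
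$$h_*(V,\mathcal S(M_m))\cong h_*(V^\iota,\mathcal S(M_m)).$$
Since $\nu(g^\iota)=-\nu(g)$, it carries $\tau^{-1}$ to $q^{-m}\tau$. This proves the claim.

**Step 3: $\tau^{-1}$ is integral on $h_*(V,\mathcal S(O_m))$ for $m<n$.**

Use induction on $m$ and the sequence
$$0\to\mathcal S(O_m)\to\mathcal S(M_m)\to\mathcal S(M_m\smallsetminus O_m)\to0.$$
Step 2 handles the middle term. The induction hypothesis and $(**)$ handle the right term, which is zero for $m=0$. Now apply $(*)$.

By Steps 1 and 3, $(*)$ and $(**)$, both $\tau$ and $\tau^{-1}$ are integral on $h_*(V,\mathcal S(M_n\smallsetminus G))$. Degree $0$ gives the proposition. ∎

## 3. The functional equation on matrices

Let $V$ and $\lambda$ be as in the theorem. Give $G$ the Haar measure $d^\times g=q^{n\nu(g)}dg$. Principal congruence subgroups have unit volume, and hence so does every $K$. For $\Phi\in\mathcal S(M_n)$ put
$$Z(W,\Phi,X)=\int_GW(g)\Phi(g)X^{\nu(g)}\,d^\times g\in A((X)),\qquad \Phi^*(x)=\hat\Phi(wxw').$$

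**Proposition 2.** *For $W\in\mathcal W$ and $\Phi\in\mathcal S(M_n)$, the series $Z(W,\Phi,X)$ and $Z(W^*,\Phi,X)$ lie in $R$. There is $\gamma\in R$, independent of $W$ and $\Phi$, with*
$$\gamma\,Z(W,\Phi,X)=Z\big(W^*,\Phi^*,1/(q^nX)\big).$$

*Proof.* Consider bilinear maps $b:V\times\mathcal S(M_n)\to A((X))$ satisfying
$$b(gv,g\Phi)=X^{-\nu(g)}\,b(v,\Phi)\qquad(g\in G).\tag{4}$$
Such a map factors through $(V\otimes\mathcal S(M_n))_{G^0}$ and turns $\tau$ into $X^{-1}$. By Proposition 1 and (2), for each $(v,\Phi)$ there is $f\in S$ such that $f(\tau)(v\otimes\Phi)$ lies in the image of $V\otimes\mathcal S(G)$. Thus there is a finite expansion
$$f(X^{-1})\,b(v,\Phi)=\sum_i b(v_i,\Phi_i),\qquad\Phi_i\in\mathcal S(G).\tag{5}$$

*Rationality.* The map $\zeta(v,\Phi)=Z(W_v,\Phi,X)$ satisfies (4). Its values for $\Phi\in\mathcal S(G)$ are Laurent polynomials. By (5), all its values lie in $R$. The same argument applies to $W_v^*$, which is the function attached to the module $V^\iota$, the linear form $\lambda\circ w$ and the vector $w'v$.

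*Functional equation.* We may now define
$$\zeta^*(v,\Phi)=Z\big(W_v^*,\Phi^*,1/(q^nX)\big)\in R.$$
Since $w^\iota=w$ and $w'^\iota=w'$, the substitution $y=wgw'$ gives
$$Z(W^*,\Phi^*,X)=\int_GW(y^\iota)\,\hat\Phi(y)\,X^{\nu(y)}\,d^\times y.$$
By (3), replacing $(v,\Phi)$ by $(gv,g\Phi)$ multiplies this series by $(q^nX)^{\nu(g)}$. So $\zeta^*$ satisfies (4). For $u\in N$, the Fourier transform of $\Phi(u^{-1}\,\cdot)$ is $\hat\Phi({}^tu\,\cdot)$. The same formula therefore gives
$$\zeta^*\big(v,\Phi(u^{-1}\,\cdot)\big)=\psi(u)\,\zeta^*(v,\Phi).\tag{6}$$

For $K$ fixing $v$, put $\mu(v)=\zeta^*(v,1_K)/\operatorname{vol}(K)$. If $K'\subset K$, then $1_K=\sum_{k\in K/K'}k1_{K'}$. So by (4), $\mu(v)$ does not depend on $K$, and $\mu:V\to R$ is linear. Since $g1_{gK}=1_{gKg^{-1}}$, (4) also gives
$$\zeta^*(v,1_{gK})=\operatorname{vol}(K)\,X^{\nu(g)}\,\mu(gv).\tag{7}$$
Taking $g=u\in N$ and using (6), we get $\mu(uv)=\psi(u)\mu(v)$. As $\lambda$ identifies $V_{N,\psi}$ with $A$, it follows that $\mu=\gamma\lambda$ for some $\gamma\in R$.

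Now (7) says that $\zeta^*-\gamma\zeta$ vanishes on $V\times\mathcal S(G)$. By (5), it vanishes identically. ∎

## 4. A test function

In this section $W$ is any Whittaker function, $0\le j\le n-2$, and $j'=n-2-j$. Let $E_{ik}$ denote the matrix units. We first recall a standard support lemma from [JPS1, §4.1], with its proof.

**Lemma 3.** *The support of $z\mapsto W(\mathbf m(z))$ is bounded in $F^{j+1}$.*

*Proof.* We have $\mathbf m(z)(1+yE_{1,j+2})=u\,\mathbf m(z)$, where $u=1+y\sum_iz_iE_{i,j+2}\in N$. Hence $(\psi(yz_{j+1})-1)W(\mathbf m(z))=0$ for all $y$ in a fixed neighbourhood of $0$. This bounds $z_{j+1}$ on the support and settles the case $j=0$.

For $j\ge1$ we have $\mathbf m(z)=\mathbf m(z_1,\dots,z_j)(1+z_{j+1}E_{j+1,1})$. As $z_{j+1}$ is bounded, the last factor produces only finitely many right translates of $W$. Apply induction on $j$ to these. ∎

Let $t$ be a large positive integer. For $\delta\in\mathbb Z$ put $\mathfrak a_\delta=\mathfrak p^{\,t+\delta(2t-c)}$. These ideals have three properties:

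- $\mathfrak a_\delta$ and $\mathfrak a_{-1-\delta}$ are dual;
- $\mathfrak a_\delta\mathfrak a_\epsilon=\mathfrak p^t\mathfrak a_{\delta+\epsilon}$, and $\mathfrak p^t\mathfrak a_{-1}=\mathfrak p^c$;
- $\mathfrak a_\delta\subset\mathfrak p^t$ for $\delta\ge0$, and $\mathfrak a_\delta\supset\mathfrak p^{c-t}$ for $\delta<0$.

Define the lattice
$$\Lambda_j=\{x\in M_n:\ x_{i1}\in\mathfrak a_{i-j-2},\quad x_{ik}\in\mathfrak a_{i-k}\ \text{ for }k\ge2\}.$$
The first $j+1$ entries of the first column range over $B_j=\mathfrak a_{-j-1}\times\dots\times\mathfrak a_{-1}$. Put $\beta_j=\operatorname{vol}(B_j)$. The rest of that column has volume $\beta_{j'}^{-1}$, by (1). In the other columns, the involution $(i,k)\mapsto(n+1-i,\,n+2-k)$ pairs off dual ideals. Hence
$$\operatorname{vol}(\Lambda_j)=\beta_j/\beta_{j'}.\tag{8}$$
Put $e=\operatorname{diag}(0,1,\dots,1)$ and
$$\Phi_j(x)=\beta_{j'}\,\psi(-s(x))\,1_{e+\Lambda_j}(x).$$

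**Lemma 4.** *We have $\Phi_j^*=\Phi_{j'}$. For all $t$ large enough in terms of $W$,*
$$Z(W,\Phi_j,X)=Z(W,X;j).$$

*Proof.* Let $\eta=\sum_iE_{i,i+1}$, so that $s(x)=\langle x,\eta\rangle$. Let $\Lambda_j^\perp$ be the entrywise dual of $\Lambda_j$. By (1) and (8),
$$\hat\Phi_j(y)=\beta_j\,\psi(\langle e,y\rangle)\,1_{\eta+\Lambda_j^\perp}(y).$$
The matrix $y=wxw'$ has entries
$$y_{i1}=\pm x_{n+1-i,\,1},\qquad y_{ik}=(-1)^{i+k-1}x_{n+1-i,\,n+2-k}\quad(k\ge2).$$
Hence $wew'=\eta$, $\ w\Lambda_{j'}w'=\Lambda_j^\perp$, and $\langle e,y\rangle=-s(x)$. This proves $\Phi_j^*=\Phi_{j'}$.

By (8), $Z(W,\Phi_j,X)$ is $\beta_j$ times the mean over $e+\Lambda_j$, for the additive measure, of
$$I(g)=\psi(-s(g))\,W(g)\,(q^nX)^{\nu(g)}.$$
Here $I$ is extended by zero to singular matrices. Each of its coefficients is then locally constant on $M_n$.

Let $u=1+yE_{ik}$ with $i<k$ and $y\in\mathfrak a_{i-k}$. For $g\in e+\Lambda_j$ we have
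$$ug=g+yE_{ik}+yE_{ik}(g-e)\ \in\ g+yE_{ik}+\mathfrak p^t\Lambda_j .$$
So $ug\in e+\Lambda_j$. Since $s(\mathfrak p^t\Lambda_j)\subset\mathfrak p^c$, we also get $I(ug)=I(g)$.

Use these row operations to clear the entries above the diagonal, one at a time, in columns $k=n,n-1,\dots,2$. To clear $g_{ik}$, take $y=-g_{ik}/g_{kk}$, noting that $g_{kk}\in1+\mathfrak p^t$. With $g_{ik}$ and the other rows held fixed, this operation translates each remaining entry of row $i$ within its range. It does not disturb the zeros already made. So imposing $g_{ik}=0$ does not change the mean of $I$. We may therefore take the mean over the lower triangular $g\in e+\Lambda_j$ only.

For such an invertible $g$, put $z=(g_{11},\dots,g_{j+1,1})\in B_j$. Then $g=\mathbf m(z)\kappa$, where $\kappa$ is obtained from $g$ by replacing $z$ by $(1,0,\dots,0)$. We have $\kappa\equiv1\pmod{\mathfrak p^t}$. For large $t$ it follows that $I(g)=W(\mathbf m(z))(q^nX)^{\operatorname{val}z_1}$, and so
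$$Z(W,\Phi_j,X)=\int_{B_j}W(\mathbf m(z))\,(q^nX)^{\operatorname{val}z_1}\,dz.$$
By Lemma 3, $B_j$ contains the support of the integrand when $t$ is large. ∎

## 5. Proof of the theorem

Given $W\in\mathcal W$ and $j$, choose $t$ so large that Lemma 4 applies to both $(W,j)$ and $(W^*,j')$. Then
$$Z(W,X;j)=Z(W,\Phi_j,X),\qquad Z(W^*,X;j')=Z(W^*,\Phi_j^*,X).$$
Proposition 2 now gives rationality and the functional equation, with one $\gamma$ for all $W$ and $j$.

For uniqueness, choose $W\in\mathcal W$ with $W(1)=1$. Let $W_0\in\mathcal W$ be the mean of the functions $g\mapsto\psi(-y)W(g(1+yE_{12}))$ over $y\in\mathfrak p^{c-t}$. By (1), for $z\in F^\times$ and large $t$,
$$W_0(\mathbf m(z))=1_{1+\mathfrak p^t}(z)\,W(\mathbf m(z))=1_{1+\mathfrak p^t}(z).$$
So $Z(W_0,X;0)=\operatorname{vol}(\mathfrak p^t)$ is a unit, and the equation for $W_0$ determines $\gamma$.

The same construction for $V^\iota$ gives $W\in\mathcal W$ with $Z(W^*,X;0)$ a unit. The equation with $j=n-2$ then shows that $\gamma$ is a unit. ∎

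**Remark (specialization).** Let $f:A\to A'$ be a ring homomorphism, and let $V$ and $V'$ satisfy the hypotheses over $A$ and $A'$. Suppose that a $G$-map $V\otimes_AA'\to V'$ induces an isomorphism on $(N,\psi)$-coinvariants. Then $f\circ W_0$ is a Whittaker function of $V'$. Applying $f$ to the equation for $W_0$ gives $\gamma(V')=f(\gamma(V))$.

Helm [H2, Theorem 6.3] constructs, over the center of each block, a co-Whittaker module with such a map to every co-Whittaker module in that block over a Noetherian ring. Its gamma factor is therefore universal, which recovers [M1, Theorem 1.4]. Helm's result is used only in this remark.
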